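\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage[top=1.5in, bottom=1.5in, left=1.2in, right=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\newcommand\seq[1]{#1_1,\allowbreak #1_2,\allowbreak\dots}
\newcommand\bbN{\mathbb{N}}
\newcommand{\set}[2]{\{\,#1:#2\,\}}

\title[Strongly productive ultrafilters]{Strongly productive ultrafilters need not be idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An ultrafilter on a semigroup is \emph{strongly productive}, or, in additive
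notation, \emph{strongly summable}, if it has a base of sets of the form
$\FS(\seq{a})$, the set of all finite ordered sums of a sequence.
Hindman, Protasov, and Strauss proved that such ultrafilters on abelian groups
are idempotent.
Fern\'andez-Bret\'on and Lupini extended this to several classes of semigroups
and conjectured that it holds in every semigroup.
They noted that even the consistency of a counterexample was unknown.

We disprove the conjecture in ZFC: there is a nonprincipal strongly summable
ultrafilter $p$ on a countable semigroup such that $p+p$ is principal.
We also prove that the conjecture is true for all commutative semigroups and
all residually finite groups, and that in every semigroup a nonprincipal
strongly summable ultrafilter is a limit of nonprincipal idempotents.
\end{abstract}

\maketitle

\section{Introduction}

Idempotent ultrafilters connect topological algebra with additive Ramsey
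theory.
Each member of an idempotent ultrafilter contains all finite sums of some
sequence, and this is how Galvin and Glazer derived Hindman's Finite Sums
Theorem (see~\cite[Chapter~5]{HS}).
This paper concerns the opposite direction: whether an ultrafilter that is
generated by sets of finite sums has to be idempotent.

All semigroups are written additively, and \emph{commutativity is not assumed}.
Let $\seq{a}$ be a sequence in a semigroup $S$.
For a nonempty finite set $F=\{i_1<\dotsb<i_m\}\subseteq\bbN=\{1,2,\dotsc\}$,
put $a_F:=a_{i_1}+\dotsb+a_{i_m}$, and let
\[
\FS(\seq{a}):=\set{a_F}{F\subseteq\bbN\text{ is finite and nonempty}}.
\]
The sum of two ultrafilters $q$ and $p$ on $S$ is defined by
\[
A\in q+p\quad\Longleftrightarrow\quad
\set{s\in S}{\set{t\in S}{s+t\in A}\in p}\in q,
\]
and $p$ is \emph{idempotent} if $p+p=p$.
Elements of $S$ are identified with principal ultrafilters.

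\begin{definition}
An ultrafilter $p$ on a semigroup is \emph{strongly summable} if for every
$A\in p$ there is a sequence $\seq{a}$ such that $\FS(\seq{a})\subseteq A$ and
$\FS(\seq{a})\in p$.
\end{definition}

In multiplicative notation, these ultrafilters are called \emph{strongly
productive}.
They were first studied on $(\bbN,+)$, by Hindman~\cite{Hsum}.
Nonprincipal examples on infinite abelian groups exist under Martin's Axiom.
They give rise to P-points~\cite{BH,HPS}, so by a theorem of
Shelah~\cite{Wim} their existence is not provable in ZFC.
Hindman, Protasov, and Strauss~\cite[Theorem~2.3]{HPS} proved that strongly
summable ultrafilters on abelian groups are idempotent, and Hindman and
Legette Jones~\cite{HJ} proved the same for free semigroups.
The most general results known to us are those of Fern\'andez-Bret\'on and
Lupini~\cite{FL}, who treated virtually solvable groups and established the
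following theorem.

\begin{theorem}[{\cite[Theorem~1.1]{FL}}]\label{thm:FL}
Let $S$ be a commutative semigroup whose universal semilattice is well-founded,
or a solvable inverse semigroup whose semilattice of idempotents is
well-founded.
Then every strongly summable ultrafilter on $S$ is idempotent.
\end{theorem}

The difficulty in such results is visible in the decomposition
\begin{equation}\label{eq:split}
\FS(x,\seq{y})=\{x\}\cup\bigl(x+\FS(\seq{y})\bigr)\cup\FS(\seq{y}).
\end{equation}
If the ultrafilter always selects the last part, it is idempotent.
Theorem~\ref{thm:FL} is proved by excluding the middle part, but in general
this cannot be done.
Consider the semilattice $(\bbN,\max)$.
Every infinite subset is the finite-sums set of its increasing enumeration, so
every ultrafilter is strongly summable.
For such an enumeration, the middle part omits only the first term.
Here no harm results, since every ultrafilter on this semilattice is idempotent.

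\medskip

Is every strongly summable ultrafilter on every semigroup idempotent?
Fern\'andez-Bret\'on and Lupini conjectured that the answer is
positive~\cite[Conjecture~1.6]{FL}, and remarked that it was not known whether
a counterexample is consistent with ZFC.
We show that the answer is negative, with no additional set-theoretic
hypothesis.
Our main result, Theorem~\ref{thm:main}, provides a countable semigroup with an
absorbing element $\infty$, and a nonprincipal strongly summable ultrafilter
$p$ on it such that
\[
q+p=\infty\quad\text{for every ultrafilter }q.
\]
In the positive direction, Theorem~\ref{thm:positive} establishes the
conjecture for all commutative semigroups, and thus removes the
well-foundedness hypothesis from the commutative case of Theorem~\ref{thm:FL}.
It also covers all residually finite groups.
We do not decide the conjecture for arbitrary groups.

Our starting point is the work of Gadot and Tsaban~\cite{GT}, who analyze a
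finite-sums set through its tails and isolate the sequences that have unusually
few sums.
For them, such sequences are obstructions to partition regularity.
We use sequences with few sums constructively, since they make it possible to
place a whole finite-sums set inside a given set while covering a prescribed
member of an ultrafilter.
Their results on tail intersections show that the most degenerate sequences
cannot serve this purpose.
The sequences with $y_m+y_n=y_m$ for $m<n$, which form one side of their
dichotomy~\cite[Lemma~5.3]{GT}, can.
We build a semigroup that has so many of these sequences that a density
argument replaces the usual transfinite construction of a strongly summable
ultrafilter.

Section~\ref{sec:tails} studies the tails of the finite-sums sets in a possible
counterexample, and shows that every nonprincipal strongly summable ultrafilter
is a limit of nonprincipal idempotents.
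Section~\ref{sec:semigroup} constructs the semigroup, and
Section~\ref{sec:solution} constructs the ultrafilter and proves
Theorem~\ref{thm:main}.
Section~\ref{sec:positive} contains the positive results.

\section{Heads and tails}
\label{sec:tails}

This section identifies the properties that a counterexample must have.

\begin{definition}
An ultrafilter $p$ on a semigroup is \emph{headed} if for every $A\in p$ there
are elements $x,\seq{y}$ such that
\[
\FS(x,\seq{y})\subseteq A\quad\text{and}\quad x+\FS(\seq{y})\in p.
\]
\end{definition}

Headed ultrafilters are strongly summable.
A nonprincipal strongly summable ultrafilter is headed exactly when it is not
\emph{regular} in the sense of~\cite{FL}.
The next lemma is well known~\cite[Lemma~1.5]{FL}; we include its short proof.

\begin{lemma}\label{lem:unheaded}
A strongly summable ultrafilter that is not headed is idempotent.
\end{lemma}

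\begin{proof}
Let $p$ be such an ultrafilter.
If $p$ is the principal ultrafilter at $e$, then $\{e\}$ is a finite-sums set,
and so $e+e=e$.
Assume that $p$ is nonprincipal, and let $B\in p$ witness that it is not headed.
Given $A\in p$, choose a set $\FS(\seq{a})\in p$ contained in $A\cap B$.
By Equation~\eqref{eq:split} and induction,
$\FS(a_n,a_{n+1},\dotsc)\in p$ for all $n$.
For $n>\max F$ we have $a_F+\FS(a_n,a_{n+1},\dotsc)\subseteq A$.
Thus $\set{t}{s+t\in A}\in p$ for every $s\in\FS(\seq{a})$, and $A\in p+p$.
\end{proof}

\begin{lemma}\label{lem:headed}
Let $p$ be a headed ultrafilter on a semigroup $S$.
\begin{enumerate}
\item The restriction of $p$ to a subsemigroup belonging to $p$ is headed, and
so is the image of $p$ under a homomorphism.
\item For every $A\in p$, the set $\set{x\in S}{x+A\in p}$ belongs to $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first assertion is immediate.
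Let $\pi$ be a homomorphism and $B\in\pi(p)$.
If $x,\seq{y}$ are as in the definition for the set $\pi^{-1}[B]$, then their
images are as required for $B$.

(2) Otherwise, the set $N:=\set{x}{x+A\notin p}$ belongs to $p$.
Choose $x,\seq{y}$ with $\FS(x,\seq{y})\subseteq A\cap N$ and
$x+\FS(\seq{y})\in p$.
The latter set is contained in $x+A$, contrary to $x\in N$.
\end{proof}

For an ultrafilter $p$ on $S$, let
\[
D(p):=\set{d\in S}{d+S\in p}.
\]
By Lemma~\ref{lem:headed}(2), we have $D(p)\in p$ whenever $p$ is headed.

\begin{lemma}\label{lem:left-identity}
Let $p$ be an ultrafilter on a semigroup $S$.
If the set
\[
\set{x\in S}{x+d=d\text{ for some }d\in D(p)}
\]
belongs to $p$, then $p$ is idempotent.
\end{lemma}

\begin{proof}
If $x+d=d$ and $d\in D(p)$, then $x+t=t$ for all $t$ in the set $d+S\in p$.
For such $x$ and every $A\in p$, we therefore have $\set{t}{x+t\in A}\in p$.
\end{proof}

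We recall some notions from~\cite{GT}.
Write $F<G$ when $\max F<\min G$.
A \emph{sumsequence} of $\seq{a}$ is a sequence $a_{F_1},a_{F_2},\dotsc$ with
$F_1<F_2<\dotsb$.
The sequence $\seq{a}$ is \emph{proper}~\cite{T} if $a_F\ne a_G$ whenever $F<G$.
Its \emph{tail intersection} is $\bigcap_n\FS(a_n,a_{n+1},\dotsc)$.
The tail intersection of a proper sequence is clearly empty.

\begin{theorem}[{\cite[Lemma~1.3 and Propositions~2.3 and~2.9]{GT}}]
\label{thm:GT}
\leavevmode
\begin{enumerate}
\item Every infinite set of the form $\FS(\seq{a})$ contains the finite-sums
set of an injective sequence.
\item An injective sequence with no proper sumsequence has a sumsequence whose
tail intersection is a finite nonempty subsemigroup.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prp:proper}
Let $p$ be a strongly summable ultrafilter that is not idempotent.
There is a set $B\in p$ such that every injective sequence $\seq{a}$ with
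$\FS(\seq{a})\subseteq B$ has a proper sumsequence.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:unheaded}, the ultrafilter $p$ is headed, and so $D(p)\in p$.
Let $E$ be the set of idempotent elements of the semigroup.
Each $x\in E\cap D(p)$ satisfies $x+d=d$ with $d:=x$.
By Lemma~\ref{lem:left-identity}, it follows that $E\notin p$.
Let $B$ be the complement of $E$.

If an injective sequence $\seq{a}$ has no proper sumsequence, then by
Theorem~\ref{thm:GT}(2) the set $\FS(\seq{a})$ contains a finite nonempty
semigroup.
It thus contains an idempotent element, and is not a subset of $B$.
\end{proof}

\begin{corollary}\label{cor:limit}
Every member of a nonprincipal strongly summable ultrafilter belongs to a
nonprincipal idempotent ultrafilter.
\end{corollary}

\begin{proof}
Let $p$ be the given ultrafilter and $A\in p$.
We may assume that $p$ is not idempotent.
Take $B$ as in Proposition~\ref{prp:proper}.
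The set $A\cap B$ contains a finite-sums set that belongs to $p$ and is
therefore infinite.
By Theorem~\ref{thm:GT}(1) and the choice of $B$, there is a proper sequence
$\seq{b}$ with $\FS(\seq{b})\subseteq A$.
Some idempotent ultrafilter contains all the sets
$\FS(b_n,b_{n+1},\dotsc)$~\cite[Lemma~5.11]{HS}.
It contains $A$, and it is nonprincipal because these sets have empty
intersection.
\end{proof}

Proposition~\ref{prp:proper} shows that a counterexample cannot be built from
tails $\seq{y}$ with only finitely many sums of two or more terms.
We use the following sequences instead.

\begin{definition}
A sequence $\seq{y}$ is \emph{absorbing} if $y_m+y_n=y_m$ for all $m<n$.
\end{definition}

For an absorbing sequence we have $y_F=y_{\min F}$.
Thus an injective absorbing sequence is proper, although it has no sums other
than its terms.
For every absorbing sequence and every element $x$,
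\begin{equation}\label{eq:absorbing}
\FS(x,\seq{y})=\{x\}\cup\set{x+y_n}{n\in\bbN}\cup\set{y_n}{n\in\bbN}.
\end{equation}

\section{A semigroup with many absorbing sequences}
\label{sec:semigroup}

This section constructs a semigroup in which the elements $x+y_n$ in
Equation~\eqref{eq:absorbing} can be prescribed, while the elements $y_n$ are
taken from a given dense set.

We first record an instance of Newman's diamond lemma~\cite{New}.

\begin{lemma}\label{lem:embedding}
Let $*$ be a partial binary operation on a set $X$.
Assume that, whenever $a*b$ and $b*c$ are defined, both $(a*b)*c$ and $a*(b*c)$
are defined and they are equal.
Then there is a semigroup $S\supseteq X$, generated by $X$, in which
$a+b=a*b$ whenever $a*b$ is defined.
\end{lemma}

\begin{proof}
Consider nonempty words over $X$.
A \emph{step} replaces two adjacent letters $a,b$ by the letter $a*b$, provided
that it is defined.
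A word is \emph{irreducible} if no step applies to it.

Suppose that steps at two different positions lead from $w$ to $w_1$ and to
$w_2$.
Then there is a word that is reached in one step from each of $w_1$ and $w_2$.
If the two pairs of letters are disjoint, perform both replacements.
If they overlap in a subword $abc$, use the hypothesis.
By induction on length, it follows that every word $w$ leads to exactly one
irreducible word $\nu(w)$.

Let $S$ be the set of irreducible words, with $u+v:=\nu(uv)$.
Both $(u+v)+w$ and $u+(v+w)$ are equal to $\nu(uvw)$, so $S$ is a semigroup.
Words of length one are irreducible, and we identify them with the elements of
$X$.
\end{proof}

Each generator $f$ of our semigroup will be a finite function, which lists the
values $a+f$ for finitely many earlier generators $a$.
Fix an object $\infty$ that is not a function.
It is convenient to agree that the expression $\infty(a)$ is defined, and equal
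to $\infty$, for every $a$.

\begin{definition}\label{def:tables}
Let $X_1:=\{\infty\}$.
Given $X_n$, let $X_{n+1}$ consist of $\infty$ and all functions $f$ with
$\dom f\subseteq X_n$ such that:
\begin{enumerate}
\item[(T1)] $\infty\in\dom f$ and $f(\infty)=\infty$;
\item[(T2)] $\ran f\subseteq\dom f$, and $f(v)=v$ for all $v\in\ran f$;
\item[(T3)] for all $b\in\dom f\setminus\{\infty\}$ and $a\in\dom b$, the
expressions $f(b(a))$ and $(f(b))(a)$ are both defined, and they are equal.
\end{enumerate}
Let $X:=\bigcup_nX_n$ and $P:=X\setminus\{\infty\}$.
The elements of $P$ are called \emph{tables}.
\end{definition}

By induction, the sets $X_n$ are finite and $X_1\subseteq X_2\subseteq\dotsb$.
A function whose domain is a finite subset of $X$ is a table if and only if it
satisfies (T1)--(T3).
The domain and range of a table in $X_{n+1}$ are contained in $X_n$.
Considering the first set $X_n$ in which a table appears, we see that
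\emph{no table belongs to its own domain}.
A table $g$ \emph{extends} a table $f$ if it extends $f$ as a function.

\begin{lemma}\label{lem:S}
There is a countable semigroup $S$, generated by $X$, in which $\infty$ is an
absorbing element and
\[
a+f=f(a)
\]
for all $f\in P$ and $a\in\dom f$.
\end{lemma}

\begin{proof}
For $a,b\in X$, let $a*b:=b(a)$ whenever this is defined.
Then $a*\infty=\infty$ and $\infty*a=\infty$ for all $a\in X$, by our
convention and (T1).
Suppose that $a*b$ and $b*c$ are defined.
If $b=\infty$ or $c=\infty$, then $(a*b)*c$ and $a*(b*c)$ are both equal to
$\infty$.
Otherwise, these expressions are $c(b(a))$ and $(c(b))(a)$, which are defined
and equal by (T3).
Apply Lemma~\ref{lem:embedding}.
Since $\infty$ absorbs every generator on both sides, it is absorbing in $S$.
\end{proof}

We fix this semigroup $S$ until the end of Section~\ref{sec:solution}.
A set $C\subseteq X$ is \emph{closed} if $\ran b\subseteq C$ for every table
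$b\in C$.
The sets $X_n$ are closed, and unions of closed sets are closed.
For a table $f$ and a natural number $n$, let
\begin{align*}
O(f)&:=\{f\}\cup\ran f,\\
Z_n&:=\set{z\in P}{X_n\subseteq\dom z\text{ and }z(a)=\infty
\text{ for all }a\in X_n}.
\end{align*}

\begin{lemma}\label{lem:closed}
\leavevmode
\begin{enumerate}
\item For every table $f$, the sets $\ran f$ and $O(f)$ are closed.
\item The function $o_n$ on $X_n$ with constant value $\infty$ is a table, and
$Z_n$ is the set of tables extending it.
\item If $z\in Z_n$, then $O(z)\cap X_n=\{\infty\}$.
In particular, $z\notin X_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $b\in\ran f$ be a table, and let $a\in\dom b$.
By (T2) we have $f(b)=b$, and then (T3) gives $f(b(a))=b(a)$.
Thus $b(a)\in\ran f$.
This proves that $\ran f$ is closed, and hence so is $O(f)$.

(2) Conditions (T1) and (T2) are clear.
Since $X_n$ is closed, both expressions in (T3) are defined and equal to
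$\infty$.

(3) As $X_n\subseteq\dom z$, we have $z\notin X_n$.
If $v\in\ran z\cap X_n$, then $v=z(v)=\infty$, by (T2) and the definition of
$Z_n$.
\end{proof}

\begin{definition}
A set $A\subseteq P$ is \emph{dense above} a table $\sigma$ if every table
extending $\sigma$ has an extension in $A$.
It is \emph{nowhere dense} if it is dense above no table.
\end{definition}

\begin{proposition}\label{prp:absorbing}
Let $A\subseteq P$ be dense above a table $\sigma\in X_k$, and let
$x\in Z_k\cap X_l$.
For every sequence $\seq{z}$ in $Z_l$, there is an absorbing sequence $\seq{y}$
in $A$ such that
\[
x+y_n=z_n
\]
for all $n$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:closed}(3), we have $x\notin X_k$, so $k<l$, and
$\dom\sigma\cap O(x)=\{\infty\}$.
Let
\[
K:=\dom\sigma\cup O(x).
\]
Then $K\subseteq X_l$.
For each $n$, define a function $\rho_n$ on $K$ by
\[
\rho_n(v):=
\begin{cases}
\sigma(v),&v\in\dom\sigma,\\
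z_n,&v=x,\\
\infty,&v\in\ran x.
\end{cases}
\]
This is unambiguous, because $\sigma(\infty)=\infty$ and $x\notin\ran x$.
Since $z_n\notin X_l$, we have $z_n\ne x$.
Thus, for every $n$, the set of fixed points of $\rho_n$ is exactly $\ran\sigma$.

We recursively choose tables $y_n\in A$ such that $y_n$ extends the function
$\rho_n$ and $y_n(y_m)=y_m$ for all $m<n$.
Suppose that $y_1,\dotsc,y_{n-1}$ have been chosen, and let
\[
C:=O(z_n)\cup O(y_1)\cup\dotsb\cup O(y_{n-1}).
\]
This set is finite, and it is closed by Lemma~\ref{lem:closed}(1).

\begin{claim}\label{clm:compatible}
Every element of $C\cap K$ is a fixed point of $\rho_n$.
\end{claim}

\begin{proof}[Proof of the claim]
It suffices to show that $C\cap K\subseteq\ran\sigma$.
Since $K\subseteq X_l$ and $z_n\in Z_l$, Lemma~\ref{lem:closed}(3) gives
$O(z_n)\cap K=\{\infty\}\subseteq\ran\sigma$.
Let $m<n$.
As $K\subseteq\dom y_m$, we have $y_m\notin K$.
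If $v\in\ran y_m\cap K$, then $\rho_m(v)=y_m(v)=v$ by (T2), and so
$v\in\ran\sigma$.
\end{proof}

By Claim~\ref{clm:compatible}, there is a function $\tau$ on $K\cup C$ that
agrees with $\rho_n$ on $K$ and with the identity on $C$.

\begin{claim}\label{clm:table}
The function $\tau$ is a table extending $\sigma$.
\end{claim}

\begin{proof}[Proof of the claim]
Clearly, $\tau$ extends $\sigma$ and satisfies (T1).
Since $z_n\in C$, the range of $\tau$ is $\ran\sigma\cup C$.
Every element of this set is fixed by $\tau$, and (T2) follows.

To verify (T3), let $b\in K\cup C$ be a table, and let $a\in\dom b$.
There are four cases.
\begin{enumerate}
\item If $b\in\dom\sigma$, use (T3) for $\sigma$.
\item If $b\in C$, then $b(a)\in C$, since $C$ is closed.
Thus $\tau(b(a))=b(a)=(\tau(b))(a)$.
\item If $b\in\ran x$, then $b(a)\in\ran x$, since $\ran x$ is closed.
Thus $\tau(b(a))=\infty=\infty(a)=(\tau(b))(a)$.
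\item If $b=x$, then $b(a)\in\ran x$, and so $\tau(b(a))=\infty$.
Also, $a\in\dom x\subseteq X_l$ and $z_n\in Z_l$, and so
$(\tau(b))(a)=z_n(a)=\infty$.\qedhere
\end{enumerate}
\end{proof}

Since $A$ is dense above $\sigma$, there is a table $y_n\in A$ extending $\tau$.
It extends $\rho_n$ and fixes $y_1,\dotsc,y_{n-1}$, which lie in $C$.
This completes the recursion.
By Lemma~\ref{lem:S}, we have $x+y_n=y_n(x)=z_n$ for all $n$, and
$y_m+y_n=y_n(y_m)=y_m$ for all $m<n$.
\end{proof}

\section{A solution of a problem of Fern\'andez-Bret\'on and Lupini}
\label{sec:solution}

We now combine Proposition~\ref{prp:absorbing} with an ultrafilter that avoids
all nowhere dense sets.

\begin{lemma}\label{lem:ultrafilter}
There is an ultrafilter on $S$ that contains all the sets $Z_n$ and contains no
nowhere dense subset of $P$.
\end{lemma}

\begin{proof}
A set $N\subseteq P$ is nowhere dense if and only if every table has an
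extension that has no extension in $N$.
Applying this twice shows that the union of two nowhere dense sets is nowhere
dense.
The sets $Z_n$ decrease, and by Lemma~\ref{lem:closed}(2) each $Z_n$ is dense
above $o_n$.
Hence the sets $Z_n\setminus N$, for $n\in\bbN$ and $N$ nowhere dense, are
nonempty and form a filter base.
Extend it to an ultrafilter on $S$.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
There are a countable semigroup $S$ with an absorbing element $\infty$, and an
ultrafilter $p$ on $S$, such that:
\begin{enumerate}
\item $p$ is nonprincipal;
\item $p$ is strongly summable;
\item $q+p=\infty$ for every ultrafilter $q$ on $S$.
\end{enumerate}
In particular, $p$ is not idempotent.
\end{theorem}

\begin{proof}
Let $S$ be the semigroup of Lemma~\ref{lem:S}, and let $p$ be an ultrafilter as
in Lemma~\ref{lem:ultrafilter}.

(1) By Lemma~\ref{lem:closed}(3), the sets $Z_n\in p$ have empty intersection.

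(2) Let $A\in p$.
Since $P\in p$, we may assume that $A\subseteq P$.
The set $A$ is not nowhere dense, so it is dense above some table $\sigma$.
Choose $k$ with $\sigma\in X_k$.
The set $A\cap Z_k$ belongs to $p$; pick an element $x$ in it, and choose $l$
with $x\in X_l$.
The set $A\cap Z_l$ also belongs to $p$.
Enumerate it as
\[
A\cap Z_l=\{\seq{z}\}.
\]
By Proposition~\ref{prp:absorbing}, there is an absorbing sequence $\seq{y}$ in
$A$ with $x+y_n=z_n$ for all $n$.
Equation~\eqref{eq:absorbing} gives
\[
\FS(x,\seq{y})=\{x\}\cup(A\cap Z_l)\cup\set{y_n}{n\in\bbN}.
\]
This set is contained in $A$.
It belongs to $p$, because it contains $A\cap Z_l$.

(3) Let $s\in S$.
Write $s$ as a sum of elements of $X$, and let $a\in X_n$ be the last summand.
For every $z\in Z_n$ we have $a+z=z(a)=\infty$, and hence $s+z=\infty$.
Thus $\set{t\in S}{s+t=\infty}\in p$ for all $s\in S$.
It follows that $\{\infty\}\in q+p$ for every ultrafilter $q$.
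\end{proof}

The conjecture also fails in more familiar semigroups.

\begin{corollary}
The semigroup of all functions from $\bbN$ to $\bbN$, under composition, carries
a nonprincipal strongly summable ultrafilter $p$ with $p+p$ principal.
So does some semigroup with two generators.
\end{corollary}

\begin{proof}
If $S$ is a subsemigroup of $T$, then the ultrafilter of
Theorem~\ref{thm:main} generates an ultrafilter on $T$ with the stated
properties.
The countable semigroup $S$ embeds in the semigroup of functions, by its regular
representation on $S$ with an identity adjoined.
By a theorem of Evans~\cite{Ev}, every countable semigroup embeds in a semigroup
with two generators.
\end{proof}

\section{Commutative semigroups and groups}
\label{sec:positive}

We show that the phenomenon of Theorem~\ref{thm:main} does not occur in
commutative semigroups, by passing from the set $D(p)$ to a group.
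In a group, abelian or not, we denote the identity by $0$ and the inverse of $g$
by $-g$.

\begin{definition}
A group is \emph{tame} if its only headed ultrafilter is the principal
ultrafilter at $0$.
\end{definition}

The tameness of abelian and solvable groups follows from~\cite{FL}.
We give a proof that applies to further groups.
The treatment of elements of order two is taken from~\cite[Section~3]{FL}.

\begin{lemma}\label{lem:compact}
Every subgroup of a compact Hausdorff group is tame.
\end{lemma}

\begin{proof}
Let $G$ be a subgroup of a compact Hausdorff group $K$, and let $p$ be a headed
ultrafilter on $G$.
Since $p$ contains a finite-sums set, we may assume that $G$ is countable, by
Lemma~\ref{lem:headed}(1).
Give $G$ the subspace topology.

The ultrafilter $p$ converges to a point $g\in K$.
If $g+g\ne g$, then $g$ has a neighborhood $V$ with $V\cap(V+V)=\emptyset$.
This is impossible, since $V\cap G\in p$ contains a finite-sums set.
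Thus $g=0$, and every neighborhood of $0$ in $G$ belongs to $p$.

Partition $G\setminus\{0\}$ into the set $J$ of elements of order two and the set
$U:=\set{g\in G}{g\ne-g}$.
It remains to show that neither part belongs to $p$.

\begin{claim}
The set $J$ does not belong to $p$.
\end{claim}

\begin{proof}[Proof of the claim]
Otherwise, choose $x,\seq{y}$ with $\FS(x,\seq{y})\subseteq J$ and
$x+\FS(\seq{y})\in p$.
Two elements of order two whose sum has order two commute.
Hence the elements $x,\seq{y}$ generate an abelian group of exponent two.
The set $x+\FS(\seq{y})$ contains a finite-sums set, so it has elements
$u=x+y_{F_1}$ and $v=x+y_{F_2}$ with $u+v=x+y_{F_3}$ for some $F_3$.
Let $F$ be the symmetric difference of $F_1$, $F_2$, and $F_3$, and put
$y_\emptyset:=0$.
Then
\[
0=u+v+(u+v)=x+y_F\in\FS(x,\seq{y})\subseteq J,
\]
a contradiction.
\end{proof}

\begin{claim}
The set $U$ does not belong to $p$.
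\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $U\in p$, and write $U=\{\seq{g}\}$.
The space $G$ is countable and completely regular, so it has a base of clopen
sets.
Choose clopen neighborhoods $V_n$ of $g_n$ with $V_n\cap-V_n=\emptyset$, and let
\[
W:=\bigcup_n\Bigl(V_n\setminus\bigcup_{m<n}(V_m\cup-V_m)\Bigr).
\]
Then $U$ is the disjoint union of the open sets $W$ and $-W$.
By symmetry, we may assume that $W\in p$.
Lemma~\ref{lem:headed}(2) gives an element $x\in W$ with $x+W\in p$.
The set $x+(-W)$ is an open neighborhood of $0$, so it also belongs to $p$.
But these two sets are disjoint.
\end{proof}

Thus $\{0\}\in p$.
\end{proof}

\begin{corollary}\label{cor:tame}
Residually finite groups and solvable groups are tame.
\end{corollary}

\begin{proof}
A residually finite group embeds in a product of finite groups, and an abelian
group embeds in a power of the circle group.
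Both are tame by Lemma~\ref{lem:compact}.
Let $p$ be a headed ultrafilter on a solvable group $G$.
By Lemma~\ref{lem:headed}(1), its image in the abelianization of $G$ is headed,
and so the derived subgroup belongs to $p$.
Restrict $p$ to this subgroup and use induction on the derived length.
\end{proof}

\begin{lemma}\label{lem:reduction}
Let $p$ be a headed ultrafilter on a semigroup.
Assume that $D(p)$ is a subsemigroup, and that there is a homomorphism $\pi$
from $D(p)$ to a tame group with the following property: whenever $\pi(x)=0$,
there is $d\in D(p)$ with $x+d=d$.
Then $p$ is idempotent.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:headed}, we have $D(p)\in p$, and the image of $p$ under $\pi$
is headed.
Thus $\set{x\in D(p)}{\pi(x)=0}\in p$, and Lemma~\ref{lem:left-identity} applies.
\end{proof}

A \emph{Clifford semigroup} is a semigroup that is a union of groups and in
which every idempotent commutes with every element.

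\begin{theorem}\label{thm:positive}
Let $S$ be a semigroup of one of the following types:
\begin{enumerate}
\item a commutative semigroup;
\item a Clifford semigroup whose subgroups are solvable, of bounded derived
length;
\item a subgroup of a compact Hausdorff group, such as a residually finite group.
\end{enumerate}
Then every strongly summable ultrafilter on $S$ is idempotent.
\end{theorem}

\begin{proof}
Let $p$ be a strongly summable ultrafilter on $S$.
By Lemma~\ref{lem:unheaded}, we may assume that $p$ is headed.
Write $D:=D(p)$.

(1) Let $d,d'\in D$.
Choose $x,\seq{y}$ with $\FS(x,\seq{y})\subseteq(d+S)\cap(d'+S)$ and
$x+\FS(\seq{y})\in p$.
By commutativity,
\[
x+\FS(\seq{y})\subseteq(d+S)+(d'+S)\subseteq d+d'+S.
\]
Thus $d+d'\in D$, and $D$ is a subsemigroup.

Let $\pi$ be the canonical homomorphism from $D$ to its Grothendieck group, which
is abelian and hence tame.
We have $\pi(u)=\pi(v)$ if and only if $u+c=v+c$ for some $c\in D$.
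If $\pi(x)=0$, then $\pi(x+x)=\pi(x)$, and so $x+x+c=x+c$ for some $c\in D$.
The element $d:=x+c\in D$ satisfies $x+d=d$.
Apply Lemma~\ref{lem:reduction}.

(2) For $x\in S$, let $e(x)$ be the identity of the maximal subgroup containing
$x$.
Then $x+S=e(x)+S$ and $e(x+x')=e(x)+e(x')$.
For idempotents $e$ and $f$ we have $(e+S)\cap(f+S)=e+f+S$.
It follows that $D$ is a subsemigroup and a union of maximal subgroups.
Let $E$ be the set of idempotents in $D$.
For $u,v\in D$, write $u\sim v$ if $u+e=v+e$ for some $e\in E$.
Since $E$ is a central subsemigroup, this is a congruence.
All elements of $E$ are equivalent, and their class is an identity of the
quotient, which is therefore a group $G$.
Let $\pi\colon D\to G$ be the quotient map.

Given $u_1,\dotsc,u_n\in D$, let $e:=e(u_1)+\dotsb+e(u_n)$.
Then $u_i\sim u_i+e$, and all the elements $u_i+e$ lie in the maximal subgroup
with identity $e$.
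Thus every finite subset of $G$ lies in a homomorphic image of a subgroup of $S$.
As the derived lengths are bounded, $G$ is solvable, and hence tame.
If $\pi(x)=0$, then $x+f=e(x)+f$ for some $f\in E$, and the element
$d:=e(x)+f\in D$ satisfies $x+d=x+f=d$.
Apply Lemma~\ref{lem:reduction}.

(3) By Lemma~\ref{lem:compact}, $p$ is the principal ultrafilter at $0$.
\end{proof}

We do not know whether every group is tame.
By Lemmas~\ref{lem:unheaded} and~\ref{lem:headed}(2), a strongly summable
ultrafilter $p$ on a group that is not idempotent would have to satisfy
$(-p)+p=p$, where $-p$ is the image of $p$ under inversion.
The method of Section~\ref{sec:semigroup} does not apply to groups, since it
requires many solutions $y$ of the equation $x+y=z$.

\end{document}
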